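\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\rG}{\mathrm{G}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\rZ}{\mathrm{Z}}
\newcommand{\rSL}{\mathrm{SL}}
\newcommand{\rPSL}{\mathrm{PSL}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Op}{\mathfrak{Op}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}

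\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Slodowy parameterization of (G,P)-opers]{A short proof of the Slodowy parameterization of (G,P)-opers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Collier and Sanders which parameterizes $(\rG,\rP)$-opers, for $\rP$ an even Jacobson--Morozov parabolic, by the Slodowy category. The Slodowy functor can be tested on a disc, where one triangular system of equations accounts for both objects and morphisms. Neither the Kostant--Lynch slice theorem nor any computation with transition functions is needed. We also show that, when the $\fsl_2$-triple generates a copy of $\rSL_2\CC$, the base point free form of the theorem holds only after a theta characteristic is fixed.
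\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A holomorphic equation $y''+py'+ry=0$ on a disc loses its first order term after the unknown is rescaled. On a Riemann surface $X$, equations normalized in this way describe complex projective structures, and any two of them differ by a quadratic differential \cite{Gun}. Drinfeld--Sokolov \cite{DS} found the corresponding local normal form for every semisimple Lie algebra. Beilinson--Drinfeld \cite{BD} made it a global statement: once a projective structure is chosen, the opers for an adjoint group are parameterized by a space of holomorphic differentials. For compact $X$ of genus at least two, the same space parameterizes the Hitchin component \cite{Hit}.

Motivated by higher Teichm\"uller theory, Collier--Sanders \cite{CS} replaced the Borel subgroup in this picture by a parabolic subgroup, and extended the parameterization to the parabolics defined by even $\fsl_2$-triples. The purpose of this paper is to give a simpler proof of their theorem.

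\subsection*{Opers and the Slodowy category}
Let $\rG$ be a connected complex semisimple Lie group and $\fs=\langle f,h,e\rangle\subset\fg$ an even $\fsl_2$-triple. The triple determines a parabolic $\rP<\rG$, a connected subgroup $\rS<\rG$ with a Borel subgroup $\rB<\rS$, and the centralizer $\rC$ of $\rS$. A $(\rG,\rP)$-oper is a holomorphic $\rG$-bundle with a connection and a reduction to $\rP$, whose second fundamental form lies everywhere in the orbit of $f$. These form a groupoid $\Op_X(\rG,\rP)$.

An object of the Slodowy category $\Bb_{\fs,X}(\rG)$ is a $\rC$-bundle with a connection, together with differentials valued in the highest weight spaces of $\fg$. Adding these data to an $(\rS,\rB)$-oper $\Theta$ defines a functor
\[
F_\Theta:\Bb_{\fs,X}(\rG)\to\Op_X(\rG,\rP).
\]
The coefficient of $e$ is a quadratic differential, and its vanishing defines a full subcategory $\widehat\Bb_{\fs,X}(\rG)$.

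\subsection*{Main results}
The central result of Collier--Sanders \cite[Theorem 5.6]{CS} is that $F_\Theta$ is an equivalence of categories when $X$ is compact of genus at least two. In Theorem \ref{thm:fixed} we prove this for every Riemann surface. Letting $\Theta$ vary gives the second form of their theorem.

\begin{theorem}[Theorem \ref{thm:free}]\label{thm:intro}
Let $X$ be a compact connected Riemann surface of genus $g\geq2$, and consider
\[
F:\Op_X(\rS,\rB)\times\widehat\Bb_{\fs,X}(\rG)\to\Op_X(\rG,\rP),\qquad F(\Theta,\Xi)=F_\Theta(\Xi).
\]
If $\rS\cong\rPSL_2\CC$, then $F$ is an equivalence. If $\rS\cong\rSL_2\CC$ and $\Theta$ is restricted to opers with any one theta characteristic, then $F$ is essentially surjective and full, and so is bijective on isomorphism classes.
\end{theorem}

Both theorems are proved for $\lambda$-connections with arbitrary $\lambda\in\CC$, so they include the case of Higgs bundles.

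\begin{remark}\label{rem:correction}
In \cite[Theorems 1.2 and 5.9]{CS} the $\rSL_2\CC$ case is stated without fixing a theta characteristic. Read literally, fullness and injectivity on isomorphism classes then fail. For example, if $\rG=\rS=\rSL_2\CC$, the objects of $\widehat\Bb_{\fs,X}(\rG)$ are the $\{\pm1\}$-bundles $T$, and $F(\Theta,T)$ is the twist $\Theta\otimes T$. For nontrivial $T$, the pairs $(\Theta,T)$ and $(\Theta\otimes T,\mathrm{trivial})$ are not isomorphic, but their images are. Theorem \ref{thm:free} shows that whenever $\rS\cong\rSL_2\CC$, the unrestricted functor is exactly $2^{2g}$-to-one on isomorphism classes. The theorem on $F_\Theta$ is not affected.
\end{remark}

The proof in \cite{CS} starts from the slice theorem of Kostant \cite{Kos} and Lynch \cite{Lyn}. It applies that theorem once for each step in the filtration of the unipotent radical, to normalize the connection on each chart (Lemma 5.11 there). Most of the work is then a second induction (Lemmas 5.12 and 5.13). This shows that the resulting transition functions lie in $\rC\cdot\rB$, after which their $\rB$-parts are matched with the transition functions of $\Theta$.

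Two observations remove these steps. First, $F_\Theta$ is defined over every open subset of $X$, and objects and morphisms on both sides glue. It is therefore enough to work on one disc, in one frame of $\Theta$, and the transition functions of $\Theta$ never appear. Second, on that disc the normalization is the single equation $[e,A^u-a]=0$ for a unipotent gauge transformation $u$, where $A$ and $a$ are the connection forms of the oper and of $\Theta$. This equation is triangular, derivative term included, so it has exactly one solution. Existence gives essential surjectivity and uniqueness gives fullness. Apart from the Levi decomposition of $\rP$, the argument uses only the description of the irreducible $\fsl_2\CC$-modules.

Finally, we say where the ingredients come from. The triangular recursion in Lemma \ref{lem:gauge} is due to Drinfeld--Sokolov \cite{DS} for principal triples. For other triples it is known in the theory of $W$-algebras as the highest weight gauge, see \cite{FORTW}. Checking a globally defined map locally is the method of Beilinson--Drinfeld \cite[\S3]{BD} in the Borel case, where for adjoint $\rG$ both sides are sheaves of sets. Our contribution is to show that, with sets replaced by groupoids, these two ideas prove the whole theorem, and to correct the $\rSL_2\CC$ statement. In related work, Doubrov--Zelenko \cite{DZ} build canonical frames along curves in $\rG/\rP$ by a tower of reductions, and Chen--Hsiao--Yang \cite{CHY} realize the Slodowy category for $\lambda=0$ as a Lagrangian over the stack of Higgs bundles. We use neither construction.

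\section{Lie theoretic preliminaries}

Let $\rG$ be a connected complex semisimple Lie group. Fix a triple $\fs=\langle f,h,e\rangle\subset\fg$ with $[h,e]=2e$, $[h,f]=-2f$ and $[e,f]=h$. We assume that it is \emph{even}, meaning that all eigenvalues of $\ad_h$ are even. Let $\fg_j$ be the eigenspace with eigenvalue $2j$, whose elements are said to have degree $j$, and put
\[
\fp=\bigoplus_{j\geq0}\fg_j,\qquad \fu=\bigoplus_{j\geq1}\fg_j,\qquad \fb=\langle h,e\rangle.
\]
Let $\rP,\rU,\rS,\rB$ be the connected subgroups with Lie algebras $\fp,\fu,\fs,\fb$. The group $\rP$ is the \emph{even Jacobson--Morozov parabolic} of the triple. It has the Levi decomposition $\rP=\rL\ltimes\rU$, where $\rL$ is the centralizer of $h$, and $\exp:\fu\to\rU$ is biholomorphic.

Let $\rC<\rL$ be the centralizer of $\fs$ in $\rG$, and let $\rZ$ be the center of $\rS$. The group $\rZ$ is generated by $\exp(\pi ih)$, which acts trivially on $\fg$. Hence $\rZ$ is central in $\rG$ and lies in $\rC$. Set
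\[
V=\ker\ad_e=\bigoplus_{j\geq0}V_j,\qquad V_j=V\cap\fg_j.
\]
(In \cite{CS} the space $V_j$ is called $V_{2j}$.) Each $V_j$ is $\rC$-invariant, and $V_0$ is the Lie algebra of $\rC$. There is a $\rC$-invariant splitting $V_1=\CC e\oplus\widehat V_1$, where $\widehat V_1$ consists of the vectors Killing-orthogonal to $f$. If $\rB$ acts on $\CC e$ by the character $\chi$, then it acts on $V_j$ by $\chi^j$ and on $\fs/\fb$ by $\chi^{-1}$.

\begin{lemma}\label{lem:sl2}
\leavevmode
\begin{enumerate}
\item The operator $\ad_e\ad_f$ is invertible on $\fg_j$ for $j\geq1$.
\item The map $\rL\to\fg_{-1}$, $l\mapsto\Ad(l)f$, is a submersion.
\item The stabilizer of $f$ in $\rL$ is $\rC$.
\end{enumerate}
\end{lemma}

\begin{proof}
An irreducible $\fs$-submodule of $\fg$ is a sum of lines of degrees $-n,\dots,n$, and $\ad_e$ and $\ad_f$ give isomorphisms between adjacent lines. This proves (1). It also shows $[\fg_0,f]=\fg_{-1}$, which gives (2) by equivariance. If $l\in\rL$ fixes $f$, then $\Ad(l)e-e\in\fg_1$ is killed by $\ad_f$, and so vanishes by (1). This proves (3).
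\end{proof}

In particular, $\Oo=\Ad(\rL)f$ is the open $\rL$-orbit in $\fg_{-1}$. The group $\rU$ acts trivially on $(\fg_{-1}\oplus\fp)/\fp$, and the set $\Oo+\fp$ is invariant under $\rP$ and under nonzero scalars.

\section{Geometric preliminaries}

Let $X$ be a Riemann surface, not necessarily compact or connected, with cotangent bundle $\Kk$. All bundles, sections and maps are holomorphic, and bundle morphisms cover the identity. We write $E[W]$ for the bundle with fiber $W$ associated to a principal bundle $E$.

\subsection{Connections}
Fix $\lambda\in\CC$. For a complex linear group $\rH$, a \emph{connection} on a principal $\rH$-bundle will always mean a $\lambda$-connection. This is an equivariant $\fh$-valued $1$-form $\omega$ which takes the value $\lambda Y$ on the vertical vector field generated by $Y\in\fh$. Ordinary connections are the case $\lambda=1$, and Higgs fields are the case $\lambda=0$.

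Given a local section $\sigma$ and a coordinate $z$, write $\sigma^*\omega=A\,dz$ and call $A$ the \emph{local form} of $\omega$. Replacing $\sigma$ by $\sigma p$, for an $\rH$-valued map $p$, replaces $A$ by
\[
A^p=\Ad(p^{-1})A+\lambda p^{-1}p',
\]
where the prime denotes $d/dz$. Note that $(A^{p_1})^{p_2}=A^{p_1p_2}$.

\subsection{The category of opers}
\begin{definition}[{\cite[Definition 4.1]{CS}}]
A \emph{$(\rG,\rP)$-oper} is a triple $(E_\rG,E_\rP,\omega)$ consisting of a $\rG$-bundle, a reduction $E_\rP\subset E_\rG$ to $\rP$, and a connection on $E_\rG$ whose local forms with respect to sections of $E_\rP$ take values in $\Oo+\fp$. The morphisms of $\Op_X(\rG,\rP)$ are the bundle isomorphisms preserving the reductions and the connections.
\end{definition}

Suppose two opers have local forms $A,\tilde A$ in sections $\sigma,\tilde\sigma$. Over the domain of these sections, the morphisms between them are the maps
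\begin{equation}\label{eq:oper morphism}
\sigma\mapsto\tilde\sigma p,\qquad p\text{ valued in }\rP,\qquad A=\tilde A^p.
\end{equation}

Taking $\rG=\rS$ gives the notion of an $(\rS,\rB)$-oper $\Theta=(E_\rS,E_\rB,\eta)$. For a local section $s$ of $E_\rB$ we have $s^*\eta\equiv f\,\theta_s$ modulo $\fb$, where $\theta_s$ is a nowhere vanishing $1$-form, and $\theta_{sb}=\chi(b)\theta_s$.

For $\rS=\rSL_2\CC$, the reduction is a line subbundle $\kappa$ of a rank two bundle with trivial determinant, and the connection induces an isomorphism $\kappa\cong\kappa^{-1}\otimes\Kk$. We call the isomorphism class of $\kappa$ the \emph{theta characteristic} of the oper.

A compact connected surface of genus $g\geq2$ has $2^{2g}$ square roots $\kappa$ of $\Kk$, and it is classical that each of them comes from an oper. For $\lambda=1$, take the equation $y''=0$ for sections of $\kappa^{-1}$ in uniformizing charts, see \cite{Gun}. Rescaling gives every $\lambda\neq0$. For $\lambda=0$, take $\kappa\oplus\kappa^{-1}$ with Higgs field $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. In particular, $\rPSL_2\CC$-opers also exist.

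\section{The global Slodowy slice}

We first recall the constructions of \cite[\S5.1]{CS} and state the two theorems. The proofs are in \S\ref{sec:proofs}.

\subsection{The Slodowy category and the Slodowy functor}

\begin{definition}
An object of the \emph{Slodowy category} $\Bb_{\fs,X}(\rG)$ is a tuple $\Xi=(E_\rC,\psi_0,\psi_1,\dots)$, where $E_\rC$ is a $\rC$-bundle, $\psi_0$ is a connection on it, and $\psi_j\in H^0(X,E_\rC[V_j]\otimes\Kk^{j+1})$ for $j\geq1$. Morphisms are the bundle isomorphisms preserving every $\psi_j$. The full subcategory $\widehat\Bb_{\fs,X}(\rG)$ is defined by requiring $\psi_1$ to be a section of $E_\rC[\widehat V_1]\otimes\Kk^2$.
\end{definition}

Let $\Theta=(E_\rS,E_\rB,\eta)$ be an $(\rS,\rB)$-oper. Multiplication $\rC\times\rS\to\rG$ is a homomorphism, so we may extend structure groups and form
\[
E_\rP=(E_\rC\times_XE_\rB)[\rP]\ \subset\ E_\rG=(E_\rC\times_XE_\rS)[\rG].
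\]
Local sections $t$ of $E_\rC$ and $s$ of $E_\rB$ give a section $t\star s$ of $E_\rP$. The connections $\psi_0$ and $\eta$ induce a connection $\psi_0\star\eta$ on $E_\rG$, whose pullback by $t\star s$ is $t^*\psi_0+s^*\eta$. For $j\geq1$ we regard $\psi_j$ as a section of $E_\rP[\fp]\otimes\Kk$ by means of
\begin{equation}\label{eq:coefficients}
[t,w]\otimes\theta_s^{j+1}\longmapsto[t\star s,w]\otimes\theta_s,\qquad w\in V_j.
\end{equation}
This is well defined, since replacing $s$ by $sb$ multiplies both sides by $\chi(b)^{j+1}$.

\begin{definition}
The \emph{Slodowy functor} is given by
\[
F(\Theta,\Xi)=F_\Theta(\Xi)=\Big(E_\rG,\ E_\rP,\ \psi_0\star\eta+\sum_{j\geq1}\psi_j\Big).
\]
It sends morphisms of $\Theta$ and $\Xi$ to the induced isomorphism of $\rG$-bundles.
\end{definition}

Since $V\subset\fp$, the triple $F_\Theta(\Xi)$ is a $(\rG,\rP)$-oper. The construction commutes with restriction to open subsets of $X$.

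\begin{theorem}\label{thm:fixed}
For every Riemann surface $X$, every $\lambda\in\CC$ and every $(\rS,\rB)$-oper $\Theta$ on $X$, the functor $F_\Theta:\Bb_{\fs,X}(\rG)\to\Op_X(\rG,\rP)$ is an equivalence of categories.
\end{theorem}

When $\rS\cong\rSL_2\CC$, let $\Op_X^\kappa(\rS,\rB)$ be the full subcategory of opers with theta characteristic $\kappa$.

\begin{theorem}\label{thm:free}
Let $X$ be compact and connected of genus $g\geq2$, let $\lambda\in\CC$, and consider $F:\Op_X(\rS,\rB)\times\widehat\Bb_{\fs,X}(\rG)\to\Op_X(\rG,\rP)$.
\begin{enumerate}
\item If $\rS\cong\rPSL_2\CC$, then $F$ is an equivalence of categories.
\item If $\rS\cong\rSL_2\CC$, then for every $\kappa$ the restriction of $F$ to $\Op^\kappa_X(\rS,\rB)\times\widehat\Bb_{\fs,X}(\rG)$ is essentially surjective, full, and two-to-one on morphisms. In particular, it is bijective on isomorphism classes.
\item If $\rS\cong\rSL_2\CC$, then $F$ itself is essentially surjective and $2^{2g}$-to-one on isomorphism classes. In particular, it is not full.
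\end{enumerate}
\end{theorem}

\subsection{Proofs of Theorems \ref{thm:fixed} and \ref{thm:free}}\label{sec:proofs}
The only computation is the following form of the Drinfeld--Sokolov recursion.

\begin{lemma}\label{lem:gauge}
Let $D\subset\CC$ be open and let $A,a:D\to f+\fp$ be holomorphic. There is exactly one holomorphic map $u:D\to\rU$ such that $A^u-a$ takes values in $V$.
\end{lemma}

\begin{proof}
Write $u=\exp x$, where $x=\sum_{j\geq1}x_j$ and $x_j:D\to\fg_j$. The formula for the derivative of $\exp$ gives the finite sum
\[
A^u=A+\sum_{k\geq0}\frac{(-\ad_x)^k}{(k+1)!}\big([A,x]+\lambda x'\big).
\]
Expand $A$ and $x$ into homogeneous components. The only component of negative degree is $f$, which has degree $-1$ and occurs at most once in each term. The components of $x$ and $x'$ all have positive degree. Hence a term containing $x_j$ or $x_j'$ has degree at least $j$, with the single exception of $[f,x_j]$. Thus
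\[
A^u-a=\sum_{j\geq1}\big([f,x_j]+R_j\big),
\]
where $R_j:D\to\fg_{j-1}$ is a polynomial expression in $A$, $a$ and the $x_i,x_i'$ with $i<j$. The condition $[e,A^u-a]=0$ now reads
\[
\ad_e\ad_f(x_j)=-[e,R_j]\quad\text{in }\fg_j,\qquad j=1,2,\dots
\]
By Lemma \ref{lem:sl2}(1), these equations have exactly one solution, found successively for $x_1,x_2,\dots$, and it is holomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Every point of $X$ lies in arbitrarily small discs $D$ carrying a section $s$ of $E_\rB$ and a coordinate $z$ with $dz=\theta_s$. The local form of $\eta$ is then a map $a:D\to f+\fb$. Given a section $t$ of $E_\rC$ over $D$, an object $\Xi$ is described by an arbitrary map $v=\sum_jv_j:D\to V$, where $t^*\psi_0=v_0\,dz$ and $\psi_j=[t,v_j]\otimes dz^{j+1}$ for $j\geq1$. By \eqref{eq:coefficients}, the oper $F_\Theta(\Xi)$ has local form $a+v$ in the section $t\star s$.

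The morphisms $\Xi\to\tilde\Xi$ over $D$ are the maps
\begin{equation}\label{eq:Slodowy morphism}
t\mapsto\tilde tc,\qquad c\text{ valued in }\rC,\qquad v=\tilde v^c,
\end{equation}
and $F_\Theta$ sends this to the morphism \eqref{eq:oper morphism} with $p=c$. In particular, $F_\Theta$ is faithful over every open subset of $X$. Since $\rC$ centralizes $\fs$, we have $(a+\tilde v)^c=a+\tilde v^c$ for every $c:D\to\rC$, and $\tilde v^c$ is again valued in $V$.

\smallskip
\emph{Fullness.} Consider a morphism $F_\Theta(\Xi)\to F_\Theta(\tilde\Xi)$ over any open subset of $X$. On a small disc it is a map $p:D\to\rP$ with
\[
a+v=(a+\tilde v)^p.
\]
Write $p=lu$, with $l$ valued in $\rL$ and $u$ in $\rU$. Modulo $\fp$, the equation says $f=\Ad(l^{-1})f$, so $l$ is valued in $\rC$ by Lemma \ref{lem:sl2}(3). Therefore $a+v=(a+\tilde v^l)^u$. Both $u$ and the constant map $1$ now carry $a+\tilde v^l$ into $a+V$, so $u=1$ by Lemma \ref{lem:gauge}. Thus $p=l$ is a morphism \eqref{eq:Slodowy morphism}. By faithfulness these local preimages agree on overlaps, and they glue to the required morphism $\Xi\to\tilde\Xi$.

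\smallskip
\emph{Essential surjectivity.} Let $\Ee$ be a $(\rG,\rP)$-oper, with local form $A:D\to\Oo+\fp$ near a given point. After shrinking $D$ about that point, Lemma \ref{lem:sl2}(2) gives $l:D\to\rL$ with $A\equiv\Ad(l)f$ modulo $\fp$. Then $A^l$ is valued in $f+\fp$, and Lemma \ref{lem:gauge} gives $A^{lu}=a+v$ with $v:D\to V$.

So $X$ is covered by discs $D_\alpha$ carrying objects $\Xi_\alpha$ and isomorphisms $\Phi_\alpha:F_\Theta(\Xi_\alpha)\to\Ee|_{D_\alpha}$. By fullness over $D_\alpha\cap D_\beta$, we can write $\Phi_\alpha^{-1}\Phi_\beta=F_\Theta(\phi_{\alpha\beta})$. By faithfulness, $\phi_{\alpha\beta}\phi_{\beta\gamma}=\phi_{\alpha\gamma}$. Hence the $\Xi_\alpha$ glue to an object $\Xi$ on $X$, and the $\Phi_\alpha$ glue to an isomorphism $F_\Theta(\Xi)\to\Ee$.
\end{proof}

The second theorem follows by applying the first to both $\rS$ and $\rG$.

\begin{proof}[Proof of Theorem \ref{thm:free}]
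We prove (1) and (2) together; in case (1) the superscript $\kappa$ is to be ignored. Fix $\Theta$ in $\Op_X^\kappa(\rS,\rB)$. For $q\in H^0(X,\Kk^2)$, let $\Theta+q$ and $\Xi+q$ be the results of adding $qe$ to $\eta$ and to $\psi_1$ respectively, using \eqref{eq:coefficients} in the first case. Since $V_1=\CC e\oplus\widehat V_1$, every object of $\Bb_{\fs,X}(\rG)$ is uniquely of the form $\Xi+q$ with $\Xi$ in $\widehat\Bb_{\fs,X}(\rG)$, and morphisms preserve $q$. Adding $q$ does not change the forms $\theta_s$, so
\begin{equation}\label{eq:shift}
F(\Theta+q,\Xi)=F_\Theta(\Xi+q).
\end{equation}

Apply Theorem \ref{thm:fixed} to the group $\rS$, for which the centralizer is $\rZ$ and $V=\CC e$. It says that every $(\rS,\rB)$-oper is isomorphic to the twist of $\Theta+q$ by a $\rZ$-bundle $T$, that $q$ is unique, and that the automorphism group is $\rZ$. In case (1), $T$ is trivial. In case (2), the twist has theta characteristic $\kappa\otimes T[\CC]$, and this equals $\kappa$ only if $T$ is trivial. Indeed, the square of a trivializing section of $T[\CC]$ is a constant function, so a multiple of that section is a section of $T$.

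It therefore suffices to study $F$ on the pairs $(\Theta+q,\Xi)$. By \eqref{eq:shift} and Theorem \ref{thm:fixed} for $\rG$, their images meet every isomorphism class. If $q\neq\tilde q$, there are no morphisms from $(\Theta+q,\Xi)$ to $(\Theta+\tilde q,\tilde\Xi)$, and none between their images. If $q=\tilde q$, then $F_\Theta$ identifies the map on morphisms with
\[
\rZ\times\Hom(\Xi,\tilde\Xi)\to\Hom(\Xi,\tilde\Xi),\qquad(\zeta,\phi)\mapsto\zeta\phi.
\]
Here $\zeta$ is an automorphism of $\tilde\Xi$ because it is central in $\rG$. This map is surjective and $|\rZ|$-to-one, which proves (1) and (2).

Finally, when $\rS\cong\rSL_2\CC$ the groupoid $\Op_X(\rS,\rB)$ is the disjoint union of the $2^{2g}$ groupoids $\Op_X^\kappa(\rS,\rB)$. A full functor between groupoids is injective on isomorphism classes, so (3) follows from (2).
\end{proof}

\begin{remark}
In \cite[\S5.4]{CS} the parameter $\lambda$ is allowed to vary. There are no morphisms between objects with different $\lambda$, so the corresponding statements follow one $\lambda$ at a time, with the same proviso on theta characteristics. Multiplying $\eta$ by $\xi\in\CC^*$ multiplies $\theta_s$ by $\xi$. By \eqref{eq:coefficients}, $F$ is then equivariant for the rescaling of connections, provided that $\psi_j$ is given weight $j+1$.
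\end{remark}

\section{An explicit example}

The proof computes the Slodowy data of a given oper. Let $\rG=\rSL_{2n}\CC$ and, in $n\times n$ blocks, let $f=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ and $e=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Then $\rP$ is the stabilizer of $\CC^n\subset\CC^{2n}$. Suppose that $\Theta$ has local form $a=f$. After an $\rL$-valued gauge transformation, an oper has local form $A=\left(\begin{smallmatrix}\alpha&\beta\\1&\delta\end{smallmatrix}\right)$. The recursion of Lemma \ref{lem:gauge} has one step, with solution $u=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $x=\frac12(\alpha-\delta)$. It gives
\[
A^u=\begin{pmatrix}v_0&v_1\\1&v_0\end{pmatrix},\qquad v_0=\tfrac12(\alpha+\delta),\qquad v_1=\beta+x^2+[v_0,x]+\lambda x'.
\]
Here $v_0$ is the local form of a connection on a rank $n$ bundle, and $v_1\,dz^2$ is an endomorphism-valued quadratic differential. For $n=\lambda=1$ and $\beta=0$, this is the Miura transformation $v_1=x^2+x'$.

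\end{document}
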